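\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An Exact Bound on Fermion Pair Production by Charged Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact formula for the mean number $n$ of massive charged
fermions emitted in one mode by a Kerr-Newman black hole. The formula
expresses $1/n$ as the sum of Hawking's exponential, the exponential of
twice the radial instanton action $S_0$, and a nonnegative remainder.
Hence $n\le[e^{(\omega-\omega_H)/T_H}+e^{2S_0}]^{-1}$ for every mass,
charge and spin of the hole and for every mode. In particular, the
instanton formula $e^{-2S_0}$ is a rigorous upper bound. The remainder is
a reflection effect in a scattering problem in momentum space. We evaluate
it for large Reissner-Nordstr\"om black holes and show that the bound is
asymptotically attained.
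\end{abstract}

\maketitle

\section{Introduction}

A strong electric field creates pairs of charged particles
\cite{sauter,schwinger}, and a horizon radiates thermally \cite{hawking}.
A charged black hole does both. Early estimates of its discharge used the
formula for a uniform field \cite{gibbons,dr75}. Khriplovich
\cite{khriplovich} computed the action for radial tunneling through the
actual, inhomogeneous field. Kim and Page \cite{kimpage} wrote the mean
number of pairs in each mode as $e^{-2S}$, with $S$ an instanton action of
the Klein-Gordon equation, and built the rates for bosons and fermions
from it. These formulas come without an estimate of the error or of its
sign.

Later work has followed three lines. The field equations have been solved
in the near-horizon geometry of near-extremal holes
\cite{chen12,chen15}. Tunneling and worldline methods have been applied to
the whole exterior \cite{johnson,linshiu,brown}. The connection formulas of
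the confluent Heun equation give greybody factors as series \cite{bonelli}.
The closest result to ours is that of Rakic \cite{rakic}. By matching the
Heun and WKB solutions for a scalar field, he found a spectrum whose
inverse is the sum of a thermal exponential and a tunneling exponential.
His formula is an approximation for large, nonrotating, near-extremal
holes. A spectrum of the same form is exact for a scalar in a uniform field
in Rindler space \cite{singh}. The usual rigorous estimates of greybody
factors \cite{visser} are lower bounds, and so cannot show that emission is
suppressed.

In this paper we obtain an exact relation for the Dirac field, with no
restriction on the size, temperature or spin of the hole. Let the hole have
mass $M$, charge $Q$ and temperature $T_H$. Let the fermion have mass
$m>0$, charge $q$ and energy $\omega>m$, and let $\omega_H$ be the chemical
potential of its mode. In units $\hbar=c=G=1$, put
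\begin{equation}
S_0=\frac{\pi(\omega-k)}{k}\,[\,qQ-M(\omega-k)\,],\qquad
k=\sqrt{\omega^2-m^2}. \label{S0}
\end{equation}
For $S_0>0$ we prove that the mean number $n$ of emitted particles is
given by
\begin{equation}
\frac1n=1+e^{(\omega-\omega_H)/T_H}+\frac{e^{2S_0}-1}{\widetilde{\cal T}},
\label{main}
\end{equation}
where $\widetilde{\cal T}\le1$ is the transmission probability of an
explicit one-dimensional problem. For either sign of $S_0$ we prove
\begin{equation}
n\le\frac{1}{e^{(\omega-\omega_H)/T_H}+e^{2S_0}}. \label{bound}
\end{equation}
We also show that (\ref{bound}) becomes an equality, up to a relative error
$O(1/M)$, in each fixed partial wave of a large Reissner-Nordstr\"om hole
with $\omega<qQ/M$.

The method is to take the Fourier transform of the radial equation and use
the conserved flux of the transformed equation. This idea is due to Whiting
\cite{whiting}, who used it to prove mode stability of the Kerr metric; see
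also Ref.~\cite{rita}. It is also known that a singularity in the null
momentum representation produces the thermal factor at a horizon
\cite{dr76} and the Schwinger factor in a uniform field \cite{ttw}. Here
the two factors appear at the two ends of one interval of null momentum,
and the conserved flux relates them.

The paper is arranged as follows. In Sec.~II we set up the radial problem.
In Sec.~III we derive (\ref{main}) and (\ref{bound}). In Sec.~IV we
evaluate $\widetilde{\cal T}$ for large Reissner-Nordstr\"om holes, and we
bound all modes by the Schwinger factor of the field at the horizon.

\section{Dirac Modes of a Charged Black Hole}

\subsection{Radial Equation and Mean Number}

For a Kerr-Newman hole with spin parameter $a$, write
\begin{equation}
\Delta=r^2-2Mr+\rho=(r-r_+)(r-r_-),\qquad \rho=a^2+Q^2,\qquad
r_\pm=M\pm d .
\end{equation}
We assume $d>0$ and reach extremal holes as a limit. The Dirac equation
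separates \cite{chandra,page76}. For a mode with azimuthal number $j_z$ and
real separation constant $\lambda$, the radial system is
\begin{equation}
X_1'=\frac{iK}{\Delta}X_1+\frac{\lambda+imr}{\sqrt\Delta}X_2,\qquad
X_2'=-\frac{iK}{\Delta}X_2+\frac{\lambda-imr}{\sqrt\Delta}X_1,
\label{radial}
\end{equation}
where
\begin{equation}
K=\omega r^2-qQr+K_0,\qquad K_0=\omega a^2-aj_z .
\end{equation}
We treat $\lambda$, $K_0$, $qQ$ and $\rho$ as independent real parameters,
so nothing about the angular equation is needed. For $a=0$ one has $K_0=0$
and $\lambda=\pm(j+\frac12)$.

The flux $|X_1|^2-|X_2|^2$ is conserved. Throughout we use the solution
that is purely ingoing at the horizon, with $X_1\to0$ and $|X_2|\to1$
there. At infinity it carries the incoming flux $1/{\cal T}$ and the
outgoing flux $1/{\cal T}-1$, where ${\cal T}\le1$ is the greybody factor.
Each mode is emitted at the rate $n\,d\omega/2\pi$, with
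\cite{hawking,page77}
\begin{equation}
n=\frac{\cal T}{e^{2\pi\sigma}+1},\qquad
2\pi\sigma=\frac{\omega-\omega_H}{T_H}=\frac{2\pi K(r_+)}{d},\qquad
\omega_H=\frac{aj_z+qQr_+}{r_+^2+a^2}. \label{n}
\end{equation}
For an extremal hole, $n={\cal T}$ if $\omega<\omega_H$ and $n=0$ if
$\omega>\omega_H$.

\subsection{Instanton Action}

For $a=0$ and $m<\omega<qQ/r_+$, the action of a radial trajectory under
the barrier, $\int dr\,(\Delta m^2r^2-K^2)^{1/2}/\Delta$, equals $S_0$
\cite{khriplovich}. For all other parameters we define $S_0$ by
Eq.~(\ref{S0}). It is convenient to set
\begin{equation}
\xi_\pm=\omega\pm k,\qquad b(\xi)=M\xi-qQ,\qquad
s=\frac{S_0}{\pi}=-\frac{\xi_-b(\xi_-)}{k}. \label{s}
\end{equation}
Note that $\xi_\pm>0$ and $\xi_+\xi_-=m^2$. The number $s$ also appears in
the Coulomb phase of the outgoing wave. Indeed, expansion at large $r$
gives
\begin{equation}
\frac{\sqrt{K^2-\Delta(m^2r^2+\lambda^2)}-K}{\Delta}
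=-\xi_--\frac{s}{r}+O(r^{-2}). \label{phase}
\end{equation}

\subsection{An Adiabatic Estimate}

We shall twice use an elementary estimate for systems of the form
\begin{equation}
a_+'=i\Omega a_++ga_-,\qquad a_-'=-i\Omega a_-+\bar ga_+,\qquad
\Omega\ \text{real}. \label{su11}
\end{equation}
If the conserved flux $|a_+|^2-|a_-|^2$ is negative, then $z=a_+/a_-$ lies
in the unit disk and obeys $z'=2i\Omega z+g-\bar gz^2$. This flow preserves
the hyperbolic metric $2|dz|/(1-|z|^2)$. Where $\zeta=g/\Omega$ has modulus
less than one, the flow has the instantaneous fixed point
\begin{equation}
z_c=\frac{i\zeta}{1+\sqrt{1-|\zeta|^2}} .
\end{equation}
Let $D$ be the hyperbolic distance from $z$ to $z_c$. By the triangle
inequality, \emph{$D$ changes by no more than the hyperbolic length of the
path of $z_c$.}

Now decompose the solution into the two instantaneous eigenvectors of
(\ref{su11}), carrying the fluxes $J_+\ge0$ and $-J_-<0$. Moving $z_c$ to
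the origin by an isometry shows that
\begin{equation}
\cosh^2(D/2)=\frac{J_-}{J_--J_+}. \label{cosh}
\end{equation}
Thus, if $D$ vanishes at one end of an interval, the limit of
$\cosh^2(D/2)$ at the other end is the inverse transmission probability.

Equation (\ref{radial}) has the form (\ref{su11}), with
$\zeta=\sqrt\Delta\,(\lambda+imr)/K$. Suppose $K(M)\neq0$ and let $d\to0$.
The total variation of $\zeta$ is $O(\sqrt\delta)$ on $(r_+,r_++\delta)$
and $O(\delta)$ on $(1/\delta,\infty)$, uniformly in $d$, and
$|\zeta|\to m/\omega<1$ at infinity. On the remaining compact interval the
coefficients converge. Hence ${\cal T}$ is continuous at extremality for
$\omega\ne\omega_H$.

\section{Canonical Method in Momentum Space}

\subsection{The Dual Equation}

Let $\Theta'=K/\Delta$, and put
\begin{equation}
X_1=e^{i\Theta}F,\qquad X_2=e^{i\Theta}\sqrt\Delta\,G .
\end{equation}
Then (\ref{radial}) has polynomial coefficients:
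\begin{equation}
F'=(\lambda+imr)G,\qquad
\Delta G'+\tfrac12\Delta'G+2iKG=(\lambda-imr)F. \label{FG}
\end{equation}
The horizon is a regular singular point, and our solution behaves there as
\begin{equation}
G=c\,(r-r_+)^{-1/2-i\sigma}[1+O(r-r_+)],\qquad |c|^2=\frac1{2d},
\label{hor}
\end{equation}
with an analytic bracket.

Infinity is an irregular singular point with distinct exponents. By
(\ref{phase}),
\begin{equation}
G=B\,e^{-i\xi_-r}r^{-1-is}[1+O(1/r)]+G_{\rm in}. \label{inf}
\end{equation}
The incoming wave $G_{\rm in}$ has the same form, with $\xi_+$ in place of
$\xi_-$ and another real number in place of $s$. Both waves have asymptotic
series in $1/r$ that may be differentiated term by term. In the outgoing
wave the first of Eqs.~(\ref{radial}) gives $X_1/X_2\to-m/\xi_-$. Its flux
is therefore
\begin{equation}
\frac1{\cal T}-1=\Bigl(\frac{m^2}{\xi_-^2}-1\Bigr)|B|^2
=\frac{2k}{\xi_-}|B|^2. \label{out}
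\end{equation}

Extend $F$ and $G$ by zero to $r<r_+$. Since $F$ and $\Delta G$ tend to
zero at $r_+$, no delta function arises, and (\ref{FG}) holds on the whole
line in the sense of tempered distributions. Define
\begin{equation}
\phi(\xi)=\int G\,e^{i\xi r}dr,\qquad y(\xi)=-i\int F\,e^{i\xi r}dr .
\end{equation}
Repeated integration by parts at large $r$ shows that $\phi$ and $y$ are
smooth for $\xi\neq\xi_\pm$. It also shows that the region of large $r$
contributes less than any power of $1/|\xi|$ as $\xi\to-\infty$.

Under the transform, $\partial_r\to-i\xi$ and $r\to-i\partial_\xi$. From
now on a prime on a function of $\xi$ means $d/d\xi$. Equations (\ref{FG})
become
\begin{align}
\xi y&=m\phi'+\lambda\phi, \label{t1}\\
[(\xi-2\omega)\phi']'-2ib\phi'-iM\phi-(\rho\xi-2K_0)\phi
&=\lambda y-my'. \label{t2}
\end{align}
Introduce
\begin{equation}
\chi=(\xi-2\omega)\phi'+my-ib\phi,\qquad
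A=\xi^2-2\omega\xi+m^2=(\xi-\xi_+)(\xi-\xi_-).
\end{equation}
Equation (\ref{t2}) then reads
$\chi'=ib\phi'+(\rho\xi-2K_0)\phi+\lambda y$, while (\ref{t1}) gives
\begin{equation}
A\phi'=\xi\chi-m\lambda\phi+i\xi b\phi,\qquad
Ay=m\chi+(\xi-2\omega)\lambda\phi+imb\phi .
\end{equation}
Eliminating $y$, we arrive at the dual equation
\begin{equation}
A\,\frac{d}{d\xi}\begin{pmatrix}\phi\\ \chi\end{pmatrix}
=\left[\,i\xi b+\begin{pmatrix}-m\lambda&\xi\\ -W&m\lambda\end{pmatrix}
\right]\begin{pmatrix}\phi\\ \chi\end{pmatrix}, \label{dual}
\end{equation}
where
\begin{equation}
W=\xi b^2-(\rho\xi-2K_0)A+(2\omega-\xi)\lambda^2 .
\end{equation}
The term $i\xi b$ only changes the common phase of $\phi$ and $\chi$. The
matrix is real and traceless, and $A\neq0$ for $\xi<\xi_-$. Hence the flux
\begin{equation}
J={\rm Im}(\bar\phi\chi)=\frac{A}{\xi}\,{\rm Im}(\bar\phi\phi')-b|\phi|^2
\label{J}
\end{equation}
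is constant on $(-\infty,\xi_-)$. The second expression holds for
$\xi\ne0$, and $\xi=0$ is a regular point of (\ref{dual}). We now evaluate
$J$ at the two ends of this interval.

\subsection{Flux from the Horizon}

As $\xi\to-\infty$, the asymptotic series of a Fourier integral with an
algebraic endpoint singularity is obtained by transforming the endpoint
expansion term by term \cite{erdelyi}. From (\ref{hor}),
\begin{equation}
\phi=c\,e^{i\xi r_+}\,\Gamma(\tfrac12-i\sigma)\,
(i|\xi|)^{-1/2+i\sigma}+O(|\xi|^{-3/2}),\qquad
\phi'=ir_+\phi+O(|\xi|^{-3/2}).
\end{equation}
Using $|\Gamma(\frac12-i\sigma)|^2=\pi/\cosh\pi\sigma$, we find
\begin{equation}
|\xi|\,|\phi|^2\to\frac{1}{2d}\,
\frac{\pi e^{-\pi\sigma}}{\cosh\pi\sigma}
=\frac{\pi}{d\,(e^{2\pi\sigma}+1)} .
\end{equation}
Equation (\ref{J}) gives $J=\xi(r_+-M)|\phi|^2+o(1)$, and so
\begin{equation}
J=-\frac{\pi}{e^{2\pi\sigma}+1}. \label{Jh}
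\end{equation}

\subsection{Flux from Spatial Infinity}

Assume $s\ne0$ and let $\xi\uparrow\xi_-$. Only the outgoing wave in
(\ref{inf}) makes $\phi$ singular at this point. The transform of its
leading term is an incomplete gamma function, equal to a smooth function
plus
\begin{equation}
\phi_s=B\,\Gamma(-is)\,[\,i(\xi_--\xi)\,]^{is}.
\end{equation}
The higher terms are integrable. Their transform is continuous at $\xi_-$,
and its derivative grows at most logarithmically. Thus, for some constant
$C$,
\begin{equation}
\phi=\phi_s+C+o(1),\qquad (\xi-\xi_-)\phi'=is\,\phi_s+o(1).
\end{equation}
As a check, the indicial exponents of (\ref{dual}) at $\xi_-$ are $0$ and
$-i\xi_-b(\xi_-)/k=is$.

Near $\xi_-$ we have $A\simeq-2k(\xi-\xi_-)$ and $-b\simeq ks/\xi_-$.
Equation (\ref{J}) therefore gives
\begin{equation}
J=\frac{ks}{\xi_-}\lim\bigl[\,|\phi|^2-2\,{\rm Re}(\bar\phi\phi_s)\bigr]
=\frac{ks}{\xi_-}\bigl(|C|^2-|\phi_s|^2\bigr).
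\end{equation}
Since $|\Gamma(-is)|^2=\pi/(s\sinh\pi s)$, the modulus of the singular part
is
\begin{equation}
|\phi_s|^2=\frac{2\pi|B|^2}{s\,(e^{2\pi s}-1)} .
\end{equation}
With (\ref{out}) we obtain
\begin{equation}
J=J_+-J_-,\qquad J_+=\frac{ks}{\xi_-}|C|^2,\qquad
J_-=\frac{\pi}{e^{2S_0}-1}\Bigl(\frac1{\cal T}-1\Bigr). \label{Ji}
\end{equation}

\subsection{Exact Formula and Bound}

Equate (\ref{Jh}) and (\ref{Ji}), solve for $1/{\cal T}$, and multiply by
$e^{2\pi\sigma}+1$. By (\ref{n}), the result is
\begin{equation}
\frac1n=e^{2\pi\sigma}+e^{2S_0}
+\frac{k\,s\,(e^{2\pi s}-1)(e^{2\pi\sigma}+1)}{\pi\xi_-}\,|C|^2 .
\label{identity}
\end{equation}
The last term is nonnegative for either sign of $s$. This proves the bound
(\ref{bound}) for $s\ne0$, with equality exactly when $C=0$. For $s=0$ the
bound is the statement ${\cal T}\le1$.

For $S_0>0$, the flux $J_-$ in (\ref{Ji}) is that of a wave incident from
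$\xi_-$. The flux $J_+$ is reflected, and $|J|$ is transmitted to
$\xi=-\infty$. The transmission probability of the dual equation is thus
\begin{equation}
\widetilde{\cal T}=|J|/J_-\le1 .
\end{equation}
Inserting (\ref{Jh}) and (\ref{Ji}) into this definition gives
Eq.~(\ref{main}).

Three consequences are immediate. First, by the continuity shown in
Sec.~II\,C, every mode of an extremal Kerr-Newman hole with
$m<\omega<\omega_H$ obeys
\begin{equation}
n\le e^{-2S_0}. \label{ext}
\end{equation}
The contribution $-\ln(1-n)$ of the mode to the vacuum decay rate is then
at most $-\ln(1-e^{-2S_0})$ when $S_0>0$. This is the fermion expression
of Ref.~\cite{kimpage}, evaluated with the radial action. Second, at
nonzero temperature the reflection probability obeys
\begin{equation}
1-{\cal T}\ge\frac{e^{2S_0}-1}{e^{2\pi\sigma}+e^{2S_0}},
\end{equation}
so a mode with $S_0>0$ is never totally absorbed. Third, $S_0$ does not
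contain $a$, $j_z$ or $\lambda$. Hence no choice of spin or partial wave
can raise $n$ above $e^{-2S_0}$, although $S_0$ was originally computed for
radial motion around a static hole.

\section{Pair Production from Reissner-Nordstr\"om Black Holes}

In this section $a=0$, $q>m$ and $Q>0$, and we write
$\nu=Q\sqrt{q^2-m^2}$.

\subsection{Large Black Holes}

Fix $q$, $m$, $\omega$ and $Q/M$, with $m<\omega<qQ/M$. This range contains
all superradiant frequencies, and $S_0>0$ in it. Let $M\to\infty$, and
allow $|\lambda|$ to be as large as a fixed multiple of $\sqrt M$. We shall
show that
\begin{equation}
-\ln\widetilde{\cal T}=\frac{\pi(\lambda+\lambda_0)^2}{\nu}
+o\Bigl(\frac{1+\lambda^2}{M}\Bigr),\qquad
\lambda_0=\frac{mQ(qM-\omega Q)}{2\nu^2}. \label{asym}
\end{equation}
The shift $\lambda_0$ does not depend on the size of the hole.

Here $W=\xi E+(2\omega-\xi)\lambda^2$, where
\begin{equation}
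E=b^2-Q^2A=d^2\xi^2-2Q(qM-\omega Q)\xi+\nu^2 .
\end{equation}
For $\xi\le\xi_-$ we have $-b>M(\omega-\xi)$ and $A<(\omega-\xi)^2$, so
$E>0$. The function $E/M^2$ is independent of $M$. Remove the common phase
from (\ref{dual}) and set
\begin{equation}
a_\pm=\tfrac12\bigl(E^{1/4}\phi\mp iE^{-1/4}\chi\bigr).
\end{equation}
Then $|a_+|^2-|a_-|^2=J$, and (\ref{dual}) takes the form (\ref{su11}) with
\begin{equation}
\Omega=\frac{\xi\sqrt E}{A}+\epsilon,\qquad
g=\frac{E'}{4E}-\frac{m\lambda}{A}+i\epsilon,\qquad
\epsilon=\frac{(2\omega-\xi)\lambda^2}{2A\sqrt E}. \label{coef}
\end{equation}
By Sec.~III\,B, $\chi/\phi\simeq i\xi d\simeq-i\sqrt E$ as $\xi\to-\infty$,
so $z\to0$ there. At $\xi_-$ the instantaneous eigenvectors tend to the two
local solutions of Sec.~III\,C. Hence (\ref{cosh}) gives
$\cosh^2(D/2)\to1/\widetilde{\cal T}$ at that end.

Put $h=(1+|\lambda|)/\sqrt M$, which is bounded, and $t=\sqrt\nu\,\xi/m$.
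Choose a large number $R$, and consider first the two outer regions
$|t|\ge R$. From (\ref{coef}),
\begin{equation}
\zeta=\frac{\zeta_1+i\zeta_2}{1+\zeta_2},\qquad
\zeta_1=\frac{AE'/(4E)-m\lambda}{\xi\sqrt E},\qquad
\zeta_2=\frac{(2\omega-\xi)\lambda^2}{2\xi E}.
\end{equation}
These are combinations of fixed algebraic functions of $\xi$, with the
coefficients $1/M$, $\lambda/M$ and $\lambda^2/M^2$. Each function has at
most a simple pole at $\xi=0$, is regular elsewhere up to and including
$\xi_-$, and tends to zero at $-\infty$. So the supremum and the total
variation of $\zeta$ on $|t|\ge R$ are $O(h/R)$. By Sec.~II\,C, $D$ changes
by $O(h/R)$ in the outer regions, and $z=O(h/R)$ at $t=-R$.

In the inner region $|t|\le R$ we use $A(0)=m^2$, $E(0)=\nu^2$ and
$E'(0)/(4\nu^2)=-\lambda_0/m$. For fixed $R$,
\begin{equation}
\frac{m}{\sqrt\nu}\,\Omega=t+o(1),\qquad
\frac{m}{\sqrt\nu}\,g=-\ell+o(h),\qquad
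\ell=\frac{\lambda+\lambda_0}{\sqrt\nu}=O(h).
\end{equation}
Compare $z$ with the solution of
\begin{equation}
\frac{dz_0}{dt}=2itz_0-\ell(1-z_0^2),\qquad z_0(-\infty)=0 .
\end{equation}
This is the Dirac equation for a mass $\ell$ in a uniform field with unit
force, whose transmission probability is $e^{-\pi\ell^2}$ \cite{sauter}.
Its final distance $D_0$ thus satisfies $\cosh^2(D_0/2)=e^{\pi\ell^2}$. It
also obeys the estimates $O(h/R)$ in the outer regions.

On the inner region $z$ stays within a distance $O(Rh)$ of the origin, so
the two vector fields differ by $o(h)$ along $z$. Since the flows are
isometries, the distance between $z$ and $z_0$ at $t=R$ is $O(h/R)+o(h)$.
Letting first $M\to\infty$ and then $R\to\infty$, we conclude that the
final value of $D$ is $D_0+o(h)$. As $D_0=O(h)$, this gives
$\ln\cosh^2(D/2)=\pi\ell^2+o(h^2)$, which is (\ref{asym}).

These estimates are uniform as $Q/M\to1$, because $qM-\omega Q$ stays of
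order $M$. For $\xi\le-1$ this gives $E\ge{\rm const}\,M^2|\xi|$ and
$|E'|/E\le2/|\xi|$, whatever the value of $d$. The resulting spectrum
therefore holds for extremal holes as well:
\begin{equation}
\frac1n=1+e^{(\omega-\omega_H)/T_H}+(e^{2S_0}-1)
\exp\Bigl[\frac{\pi(\lambda+\lambda_0)^2}{\nu}
+o\Bigl(\frac{1+\lambda^2}{M}\Bigr)\Bigr]. \label{spec}
\end{equation}
For fixed $\lambda$ it follows that
\begin{equation}
n\,\bigl[e^{(\omega-\omega_H)/T_H}+e^{2S_0}\bigr]=1-O(1/M).
\end{equation}
Neither exponential in (\ref{bound}) can therefore be multiplied by a
constant larger than one.

Equation (\ref{spec}) is the fermion counterpart of the spectrum of
Ref.~\cite{rakic}, and it does not require near-extremality. The scalar
term $l(l+1)$ is replaced by $(\lambda+\lambda_0)^2$, which separates the
two signs of $\lambda$ at given $j$. For $Q=M$ and $\omega\to q$ the shift
vanishes, and the tunneling exponent becomes
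$2\pi(qQ-\nu)+\pi\lambda^2/\nu$. This agrees with the expansion of the
near-horizon exponent $2\pi(qQ-\sqrt{\nu^2-\lambda^2})$ \cite{chen15}.

\subsection{A Bound for All Modes}

We return to holes of arbitrary size and assume only $qQ>Mm$. The function
$qQ-M\omega-kd$ is positive at $\omega=m$ and decreases without bound, so
it has one zero $\omega_*$. Insert
\begin{equation}
\omega=\tfrac12\bigl(m^2/\xi_-+\xi_-\bigr),\qquad
k=\tfrac12\bigl(m^2/\xi_--\xi_-\bigr).
\end{equation}
At $\omega_*$ this gives $r_-\xi_-^2-2qQ\xi_-+r_+m^2=0$, and the root below
$m$ is $\xi_-=r_+m^2/(qQ+\nu)$. At the same frequency Eqs.~(\ref{S0}) and
(\ref{n}) give $S_0=\pi\sigma=\pi r_+\xi_-$. The two exponents in
(\ref{bound}) thus meet at the common value
\begin{equation}
2S_*=\frac{2\pi m^2r_+^2}{qQ+\nu}\ge\frac{\pi m^2r_+^2}{qQ}.
\end{equation}
For $\omega\le\omega_*$ we have $qQ\ge M\omega$, and hence
\begin{equation}
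\frac{\partial S_0}{\partial\omega}
=-\pi\Bigl[2M\Bigl(\frac\omega k-1\Bigr)
+\frac{m^2(qQ-M\omega)}{k^3}\Bigr]<0 .
\end{equation}
For $\omega\ge\omega_*$ we have $2\pi\sigma=2S_*+(\omega-\omega_*)/T_H$.
For an extremal hole $\omega_*=q$, and $n=0$ above it. In all cases
(\ref{bound}) yields, for every $\lambda$,
\begin{equation}
n\le e^{-2S_*}\le\exp\Bigl(-\frac{\pi m^2}{qQ/r_+^2}\Bigr),\qquad
\int_m^\infty n\,d\omega\le(\omega_*-m+T_H)\,e^{-2S_*}. \label{all}
\end{equation}
So the occupation of a particle mode never exceeds Schwinger's value for
the field $Q/r_+^2$ at the horizon, even with thermal emission included.
The exponent $2S_*$ is optimal. By (\ref{spec}), a large nonextremal hole
has $n\,e^{2S_*}\to\frac12$ at $\omega=\omega_*$ for fixed $\lambda$.

\section{Conclusion}

The Fourier transform of the radial Dirac equation has a conserved flux on
the interval of null momenta $\xi<\omega-k$. At one end this flux is a
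Fermi factor with the Hawking exponent. At the other it contains a Planck
factor with the instanton action. Equating the two gives the exact formula
(\ref{main}) and the bound (\ref{bound}) for all Kerr-Newman black holes.
The instanton formula of Refs.~\cite{khriplovich,kimpage}, with the radial
action, is thereby an upper bound in every fermion mode, and its error is
the explicit square in (\ref{identity}). For large Reissner-Nordstr\"om
holes we computed this error and found that the bound is asymptotically
attained.

The results concern a Dirac field on a fixed background, and bosons have
not been treated. The bound is uniform in $\lambda$. It controls the rate
in each partial wave, as in (\ref{all}), but does not by itself bound the
sum over all of them. That would require a lower bound on the reflection in
the dual equation for arbitrarily large $\lambda$.

\end{document}
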